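\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\begin{center}
\Large
Non-existence of tight Euclidean $s$-distance sets
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A subset of $\mathbb{R}^d$ with at most $s$ distances has at most $\binom{d+s}{s}$ points, by a theorem of Bannai--Bannai--Stanton and Blokhuis. We prove that this bound is never attained when $s\geq 3$ and $d\geq 2$. The proof borders the matrix attached to an extremal set to a non-singular matrix, and identifies the Schur complement in two ways, a step with a parallel in Bagchi's work on quasi-symmetric designs. Here the complement turns out to be a commutative algebra, and the comparison yields a descent from $s$ to $s-1$. The same descent handles $s=2$, so we obtain the complete list: the bound is attained precisely when $s=1$, $d=1$ or $(d,s)=(8,2)$.
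\end{abstract}

\section{\textbf{Introduction}}

An \textbf{$s$-distance set} is a finite subset $X$ of $\mathbb{R}^d$ such that the distances between distinct points of $X$ take at most $s$ values. The basic result on these sets is due to Bannai, Bannai and Stanton \cite{BBS} and, independently, Blokhuis \cite{Blokhuis}.

\medskip
\textbf{Theorem 1.1}

An $s$-distance set in $\mathbb{R}^d$ has at most $\binom{d+s}{s}$ points.

\medskip
Let us call an $s$-distance set \textbf{tight} if it attains this bound. The known tight sets are the regular simplices ($s=1$), the arithmetic progressions ($d=1$), and a $2$-distance set of $45$ points in $\mathbb{R}^8$ found by Lison\v{e}k \cite{Lisonek}. The object of this paper is to decide for which $d$ and $s$ tight sets exist.

On the sphere, the corresponding question is well understood except for small $s$. Delsarte, Goethals and Seidel \cite{DGS} showed that a set attaining their bound is a tight spherical design, and Bannai and Damerell \cite{BD} then excluded most parameters. In Euclidean space there is no invariant probability measure, and no comparable design property has been available. For $s\geq 3$, the exclusions that we know of are of two kinds. The largest $s$-distance sets have been determined for a few small pairs $(d,s)$, see \cite{SO} and its references. For fixed $d\geq 2$ and all sufficiently large $s$, equality is excluded by the estimates for distinct distances \cite{GK}, \cite{SV}.

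For $s=2$, the question is discussed in \cite{BBLXY}, \cite{GKM} and \cite{Yi}. The first of these papers settles it for sets carrying a coherent configuration like that of Lison\v{e}k's example. The second asks whether there is a tight set in $\mathbb{R}^{24}$, and the third obtains general necessary conditions. The standard tool in this case is the following theorem of Larman, Rogers and Seidel \cite{LRS}.

\medskip
\textbf{Theorem 1.2}

If a $2$-distance set in $\mathbb{R}^d$ has more than $2d+3$ points and squared distances $\delta_1<\delta_2$, then $(\delta_2+\delta_1)/(\delta_2-\delta_1)$ is an odd integer.

\medskip
Our main result is:

\medskip
\textbf{Theorem 1.3}

If $s\geq 3$ and $d\geq 2$, then there is no tight $s$-distance set in $\mathbb{R}^d$.

\medskip
One step of the method has a parallel in Bagchi's paper \cite{Bagchi}, which develops an idea of Connor and Shrikhande. There the incidence matrix of a quasi-symmetric design is bordered to a non-singular matrix. The resulting Schur complement is recognized as a quadratic space which depends only on the block graph, and comparing its two descriptions restricts the parameters. We do something similar with the identity matrix that a polynomial in the squared distance takes on $X\times X$. The role of the block graph is played by a linear functional which depends only on the distances of $X$. The paper \cite{Bagchi} retains the discriminant and the $p$-adic invariants of the complement. We do not use these invariants; instead, we show that the complement carries a multiplication, and compare the two descriptions as algebras.

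Section 2 contains an elementary interpolation property and the examples. In Section 3 we introduce the functionals and compute the first few terms of their reproducing kernels. Section 4 contains the bordering argument (Theorem 4.2) and the descent (Theorem 4.3), from which Theorem 1.3 follows. The case $s=2$ needs only one step of the descent, and we include it (Corollary 4.5) to complete the list. Theorem 1.3 is proved without appeal to any of the results quoted above.

Three ideas are borrowed from other work. The passage from points to spheres in Section 3 is the classical Lorentzian model, also used in \cite{Blokhuis}. The construction of commuting operators in Theorem 4.2 is the flat extension argument of Curto and Fialkow \cite{CF}. The extraction of a middle binomial coefficient in Theorem 4.3 is in the spirit of the polynomial method in additive number theory \cite{Karolyi}.

\section{\textbf{Elementary Restrictions}}

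Let $P_k$ denote the space of real polynomials of degree at most $k$ on $\mathbb{R}^d$, so that $\dim P_k=\binom{d+k}{k}$. If $X$ is an $s$-distance set, choose positive numbers $\delta_1,\ldots,\delta_s$ which include its squared distances, and put
$$F(\rho)=\prod_{i=1}^s(1-\rho/\delta_i).$$
Then the matrix $(F(|x-x'|^2))_{x,x'\in X}$ is the identity. The following lemma is implicit in the known proofs of Theorem 1.1 (compare \cite{PP}, and \cite{Yi} for $s=2$). It implies that theorem.

\medskip
\textbf{Lemma 2.1}

Let $X$ be an $s$-distance set. If real numbers $b_x$ $(x\in X)$ satisfy $\sum_x b_xp(x)=0$ for all $p\in P_s$, then they are all zero.

\medskip
\textbf{Proof} : The polynomial $F(|x-x'|^2)$ has total degree $2s$. So each of its monomials has degree at most $s$ in $x$, or degree at most $s-1$ in $x'$. Hence $p(x'):=\sum_x b_xF(|x-x'|^2)$ belongs to $P_{s-1}$. Since $p(x)=b_x$ on $X$, we get $\sum_x b_x^2=\sum_x b_xp(x)=0$. $\Box$

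\medskip
\textbf{Example 1 : Simplices.} The $d+1$ vertices of a regular simplex form a tight $1$-distance set in $\mathbb{R}^d$.

\medskip
\textbf{Example 2 : Progressions.} The set $\{0,1,\ldots,s\}$ is a tight $s$-distance set in $\mathbb{R}^1$.

\medskip
\textbf{Example 3 : Lison\v{e}k's set.} Let $e_1,\ldots,e_9$ be the standard basis of $\mathbb{R}^9$ and let $\mathbf{1}$ be its sum. The $36$ vectors $e_i+e_j$ $(i<j)$ and the $9$ vectors $\frac13\mathbf{1}-e_i$ lie in a hyperplane and have squared distances $2$ and $4$. So they form a tight $2$-distance set in $\mathbb{R}^8$.

\section{\textbf{Invariant functionals and their kernels}}

Throughout, $d\geq 1$ and $D=d+2$. Let $R=\mathbb{R}[x_1,\ldots,x_d,y]$, and write $z=(x,y)$. We view the elements of $R\otimes R$ as polynomials in two points $z,z'$, and a prime always refers to the second point. Put
$$n=|x|^2-2y,\qquad t=x\cdot x'-y-y'=\tfrac12\left(n+n'-|x-x'|^2\right).$$
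Thus $t(z,z)=n(z)$. Note that $x_1,\ldots,x_d,n$ are also free generators of $R$. We identify $x\in\mathbb{R}^d$ with the point $(x,\frac12|x|^2)$, so that $\mathbb{R}^d$ is the paraboloid $n=0$.

Let $S_k$ be the space of polynomials of degree at most $k$ in $x_1,\ldots,x_d,y$. Then
\begin{equation}\label{dim}
\dim S_k-\dim S_{k-1}=\binom{d+k}{k}.
\end{equation}
We also grade $R$ by \textbf{weight}, giving each $x_i$ weight $1$ and $y$ weight $2$. Weights add in $R\otimes R$, so $n,n',t$ are homogeneous of weight $2$. The \textbf{top} of a non-zero polynomial is its component of largest weight, and the weight of the polynomial is that of its top. A polynomial in $R$ of weight at most $k$ lies in $S_k$.

For $v=(v_0,v_1,\ldots,v_d,v_\infty)\in\mathbb{R}^D$, put
$$L_v=v_1x_1+\cdots+v_dx_d-v_0y-v_\infty\in S_1,\qquad Q(v)=v_1^2+\cdots+v_d^2-2v_0v_\infty.$$
If $v=(1,z)$, then $L_v=t(z,\cdot)$ and $Q(v)=n(z)$. The \textbf{symbol} of a linear functional $\Phi$ on $S_{2s}$ is the form $\varphi(v)=\Phi(L_v^{2s})$. By the multinomial theorem, every form of degree $2s$ is the symbol of exactly one functional.

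For $0\leq j\leq s$, let $G_j$ be the functional with symbol $v_0^{2j}Q^{s-j}$. An \textbf{invariant functional of level $s$} is a functional
$$\Phi=c_0G_0+c_1G_1+\cdots+c_sG_s,\qquad c_0\neq 0.$$
In each monomial of $v_0^{2j}Q^{s-j}$, the exponent of $v_0$ exceeds that of $v_\infty$ by $2j$. It follows that $G_j$ vanishes on every monomial whose weight is not $2s+2j$. In particular:
\begin{equation}\label{low}
\Phi \mbox{ vanishes in weights below } 2s,\mbox{ and agrees with } c_0G_0 \mbox{ in weight } 2s.
\end{equation}

The \textbf{centre} $u$ of $\Phi$ (for $s\geq1$) and the parameter $h$ (for $s\geq 2$) are defined by
$$\varphi\equiv c_0\left((Q+uv_0^2)^s+\tfrac23h\,v_0^4(Q+uv_0^2)^{s-2}\right)\pmod{v_0^6}.$$
A translation of the variable $y$ preserves each $S_k$, and replaces $Q$ by $Q+bv_0^2$ for a constant $b$. So it preserves the class of invariant functionals. It adds one and the same constant to $u,n,n'$ and $t$, and leaves $c_0$ and $h$ unchanged. We shall use this freedom to assume that $u=0$.

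\medskip
\textbf{Lemma 3.1}

Let $\Phi$ be an invariant functional of level $s$.

(a) The bilinear form $\Phi(pq)$ on $S_s$ is non-degenerate. Hence there is a unique $K\in S_s\otimes S_s$, called the \textbf{kernel} of $\Phi$, such that $\Phi(K(z,\cdot)p)=p(z)$ for all $p\in S_s$. It is symmetric.

(b) $K$ is a polynomial in $t,n,n'$, and each of its monomials $t^in^jn'^l$ satisfies $i+2j\leq s$ and $i+2l\leq s$.

(c) Put $\kappa=\binom{2s}{s}/(2^sc_0)$. There is a number $\alpha_s$, depending only on $s$ and $D$, such that
$$K=\kappa\left[(t-u)^s-\big(\alpha_s(n-u)(n'-u)+h\big)(t-u)^{s-2}+\cdots\right],$$
where the omitted terms have degree at most $s-3$ in $t$. (If $s\leq 1$, only the first term is present.)

(d) Every real polynomial of degree exactly $s$ in $t$ is the value at $n=n'=0$ of the kernel of some invariant functional of level $s$.

\medskip
\textbf{Proof} : After homogenizing and making a complex change of variables which turns $Q$ into a sum of squares, $G_0$ becomes a non-zero multiple of the Gaussian integral on forms of degree $2s$. Hence $G_0(pq)$ is non-degenerate on $S_s$. Define operators $T_j$ on $S_s$ by $c_0G_0(T_j(p)\,q)=G_j(pq)$. Then $T_j$ lowers weights by $2j$. So $T=\sum_{j\geq1}c_jT_j$ is nilpotent and $1+T$ is invertible. This proves (a). It also shows that, if $K^0$ is the kernel of $c_0G_0$, then
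\begin{equation}\label{series}
K=(1-T+T^2-\cdots)K^0,
\end{equation}
with $T$ acting on the first variable. Here $K^0$ is homogeneous of weight $2s$.

Let the Euclidean motions act on $x$, keeping $n$ fixed. They act affinely on $(x,y)$ and preserve $t$, so they preserve $v_0$, $Q$, $\Phi$ and $K$. Therefore $K$ is a polynomial in $|x-x'|^2,n,n'$, that is, in $t,n,n'$. As polynomials in $z$, the leading forms of $t$ and $n$ are $x\cdot x'-y$ and $|x|^2$, which are algebraically independent. So the degree of $K$ in $z$ is the largest value of $i+2j$ among its monomials. With symmetry, this proves (b).

Write $K=\sum_jk_jt^{s-j}$ at $n=n'=0$. Take $z,z'$ with $n=n'=0$. Polarizing the symbols, we find that $G_0(t(z,\cdot)^s\,p)=2^s\binom{2s}{s}^{-1}p(z)$ for $p\in S_s$, so that $K^0(z,\cdot)=\kappa\,t(z,\cdot)^s$, and that
$$G_j\big(t(z,\cdot)^s\,t(z',\cdot)^s\big)=2^{s-j}\binom{2j}{j}\binom{2s}{s}^{-1}t(z,z')^{s-j}.$$
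Taking the component of weight $2s-2j$ in (\ref{series}), we get $k_0=\kappa$ and, for $j\geq 1$,
$$k_j=-2^{-j}\binom{2j}{j}\frac{\kappa c_j}{c_0}+(\mbox{a function of } c_0,\ldots,c_{j-1}).$$
The last term is zero if $c_1=\cdots=c_{j-1}=0$. So $c_0,c_1,\ldots,c_s$ can be chosen in turn to give any values of $k_0\neq0,k_1,\ldots,k_s$. This proves (d).

For (c), assume $u=0$, that is, $c_1=0$. Then $K$ has no component of weight $2s-2$. By (b), its only possible monomials of degree at least $s-2$ in $t$ are therefore $t^s$, $nn't^{s-2}$ and $t^{s-2}$. The first two come from $K^0$, and the coefficient of the third is $k_2=-\frac32\kappa c_2/c_0=-\kappa h$. $\Box$

\medskip
Let $\Phi$ have level $s\geq1$, and let $a$ be a real number. The \textbf{reduction} of $\Phi$ at $a$ is the functional $\Phi_1(p)=\Phi((n-a)p)$ on $S_{2s-2}$. The \textbf{offset} of the pair $(\Phi,a)$ is $r=a-u$. When we translate $y$, we shift $a$ along with $n$, so the offset is unchanged. Quantities attached to $\Phi_1$ will carry the subscript $1$.

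\medskip
\textbf{Lemma 3.2}

$\Phi_1$ is an invariant functional of level $s-1$, and $\kappa=\theta\kappa_1$, where $\theta=(D+2s-2)/s$. Suppose $u=0$. If $s\geq2$ then
$$u_1=-\frac{2r}{D+2s-2},$$
and if $s=3$ then
$$h_1=\frac{(D+8)h}{3(D+4)}-\frac32u_1^2.$$

\textbf{Proof} : Put $\Delta=\sum_{i=1}^d\partial_i^2-2\partial_0\partial_\infty$, where the derivatives are taken with respect to $v$. Then $(\Delta-a\partial_\infty^2)L_v^{2s}=2s(2s-1)(n-a)L_v^{2s-2}$. So the symbol of $\Phi_1$ is $(\Delta-a\partial_\infty^2)\varphi/(2s(2s-1))$. Also,
$$\Delta(v_0^{2j}Q^k)=2k(D+2k-2+4j)v_0^{2j}Q^{k-1},\qquad \partial_\infty^2(v_0^{2j}Q^k)=4k(k-1)v_0^{2j+2}Q^{k-2}.$$
Hence $\Phi_1$ is invariant, with leading coefficient $c_0(D+2s-2)/(2s-1)$. This gives $\kappa=\theta\kappa_1$. If $u=0$ then $a=r$, and
$$(\Delta-a\partial_\infty^2)\varphi\equiv 2sc_0\left((D+2s-2)Q^{s-1}-2(s-1)r\,v_0^2Q^{s-2}\right)\pmod{v_0^4},$$
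which gives $u_1$. If, further, $s=3$, then $(\Delta-a\partial_\infty^2)\varphi$ equals
$$6(D+4)c_0\left(Q^2+2u_1v_0^2Q+\frac{2(D+8)h}{9(D+4)}v_0^4\right).$$
Completing the square gives $h_1$. $\Box$

\section{\textbf{The main result and applications}}

We use the same letter for a polynomial and for its image in a quotient of $R$ or of $R\otimes R$.

\medskip
\textbf{Definition 4.1} : A \textbf{model} of an invariant functional of level $k$ is a quotient algebra $A$ of $R$, together with a linear functional $\varepsilon$ on $A$, such that the map $S_k\to A$ is bijective and $\varepsilon$ agrees with the given functional on $S_{2k}$.

Let $\Phi$ have level $s\geq1$, and let $\Phi_1$ be its reduction at $a$. The pair $(\Phi,a)$ is \textbf{admissible} if $\Phi_1$ has a model $(A,\varepsilon)$ such that
\begin{equation}\label{adm}
K=(n-a)K_1\quad\mbox{in } A\otimes A.
\end{equation}

Let $(A,\varepsilon)$ be any model of $\Phi_1$. By Lemma 3.1(a), the form $\varepsilon(pq)$ on $A$ is non-degenerate. So we may identify $A\otimes A$ with $\mathrm{End}(A)$, letting $p\otimes q$ act by $f\mapsto\varepsilon(qf)p$. Then $K_1$ is the identity operator, and both $p(z)K_1$ and $p(z')K_1$ are multiplication by $p$. Consequently, for all $p\in R$,
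\begin{equation}\label{diag}
p(z)K_1=p(z')K_1\quad\mbox{and}\quad tK_1=nK_1\quad\mbox{in } A\otimes A.
\end{equation}

\medskip
\textbf{Theorem 4.2}

Let $X$ be a tight $s$-distance set in $\mathbb{R}^d$, $s\geq2$. Then there is an admissible pair $(\Phi,0)$ of level $s$, with positive offset, whose kernel equals $F(-2t)$ at $n=n'=0$.

\medskip
\textbf{Proof} : Choose $\Phi$ with $K=F(-2t)$ at $n=n'=0$, using Lemma 3.1(d). The roots of this polynomial in $t$ are the numbers $-\delta_i/2$. By Lemma 3.1(c), their sum is $su$. So the offset $r=-u$ is positive.

For $x\in X$, put $f_x=K(x,\cdot)\in S_s$. Since $t=-\frac12|x-x'|^2$ on $\mathbb{R}^d\times\mathbb{R}^d$, we have $\Phi(f_xf_{x'})=f_x(x')=\delta_{xx'}$ for $x,x'\in X$.

\emph{Bordering.} We claim that the $f_x$, together with a basis of $S_{s-1}$, form a basis of $S_s$. By (\ref{dim}) and tightness, it suffices to show that $\sum_xb_xf_x\in S_{s-1}$ implies $b=0$. By Lemma 3.1(b), the homogeneous part of degree $s$ of $f_x(z')$ is
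$$\sum_l\beta_l\,(x\cdot x'-y')^{s-2l}\,|x'|^{2l},$$
where the $\beta_l$ do not depend on $x$, and $\beta_0=\kappa\neq0$. For fixed $x'$, this is $g(x\cdot x'-y')$ for a polynomial $g$ of degree exactly $s$. Thus $\sum_xb_x\,g(x\cdot x'-y')=0$ for all $y'$. Differentiating repeatedly in $y'$, we get $\sum_xb_x(x\cdot x')^i=0$ for $0\leq i\leq s$. As $x'$ is arbitrary, $b$ annihilates $P_s$. So $b=0$ by Lemma 2.1, proving the claim.

In this basis, the matrix of the form $\Phi(pq)$ is
$$\left(\begin{array}{cc}I&B\\B^{\mathsf T}&H\end{array}\right),$$
where $B$ lists the values on $X$ of the basis of $S_{s-1}$. This matrix is non-singular, so the Schur complement $H-B^{\mathsf T}B$ is non-singular too. The Schur complement is the matrix of the form $\Psi(pq)$ on $S_{s-1}$, where
$$\Psi(p):=\Phi(p)-\sum_{x\in X}p(x)\qquad(p\in S_{2s}).$$
Let $\{e_i\}$ and $\{e^i\}$ be dual bases of $S_{s-1}$ for this form. Inverting the block matrix gives
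\begin{equation}\label{schur}
K=\sum_{x\in X}f_x\otimes f_x+\sum_i\Big(e_i-\sum_{x\in X}e_i(x)f_x\Big)\otimes\Big(e^i-\sum_{x\in X}e^i(x)f_x\Big).
\end{equation}

\emph{The multiplication.} Let $\pi:S_s\to S_{s-1}$ be the projection along the span of the $f_x$. For $q\in S_s$ we have $\Psi(f_xq)=q(x)-q(x)=0$. Hence $\Psi(\pi(p)q)=\Psi(pq)$ for all $p,q\in S_s$. For each variable $\ell\in\{x_1,\ldots,x_d,y\}$, define an operator $M_\ell$ on $S_{s-1}$ by $M_\ell p=\pi(\ell p)$. These operators are self-adjoint with respect to $\Psi$. They commute, because
$$\Psi\big((M_\ell M_mp)\,q\big)=\Psi\big((M_mp)\,\ell q\big)=\Psi(\ell m\,pq)\qquad(p,q\in S_{s-1}).$$
So $p\mapsto p(M)1$ is a well defined linear map from $R$ onto $S_{s-1}$. Its null space is an ideal, and it agrees with $\pi$ on $S_s$. Let $A$ be the quotient of $R$ by this ideal. Then $S_{s-1}\to A$ is bijective, and each $f_x$ is zero in $A$.

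Define $\Lambda$ on $A$ by $\Lambda(p)=\Psi(p(M)1)$. By self-adjointness, $\Lambda(pq)=\Psi(\pi(p)\pi(q))=\Psi(pq)$ for $p,q\in S_s$. Thus $\Lambda=\Psi$ on $S_{2s}$, and (\ref{schur}) shows that $K=\sum_ie_i\otimes e^i$ in $A\otimes A$.

\emph{The second description.} Put $\varepsilon(p)=\Lambda(np)$. Since $n$ vanishes on $X$, we have $\varepsilon(p)=\Psi(np)=\Phi(np)=\Phi_1(p)$ for $p\in S_{2s-2}$. So $(A,\varepsilon)$ is a model of $\Phi_1$. If $\{\bar e_i\}$ is the basis dual to $\{e_i\}$ for $\varepsilon$, then $\{n\bar e_i\}$ is dual to $\{e_i\}$ for $\Lambda$. That is, $e^i=n\bar e_i$ in $A$. Since $K_1=\sum_ie_i\otimes\bar e_i$, we get $K=n'K_1=nK_1$ in $A\otimes A$. $\Box$

\medskip
The next theorem turns the relation (\ref{adm}), which holds in an unknown algebra, into an identity between polynomials. Note that $A$ is not assumed to be semi-simple.

\medskip
\textbf{Theorem 4.3}

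Let $(\Phi,a)$ be an admissible pair of level $s\geq2$, with centre $u=0$ and offset $r$. Put
$$a_1=\frac{(s-2)r}{D+s-2}.$$
Let $\Phi_2$ be the reduction of $\Phi_1$ at $a_1$, and let $K_2$ be its kernel. Then:

(a) In $R\otimes R$ we have
$$K=\theta\,\big(t+(s-1)u_1\big)K_1-(\theta-1)(n-a_1)(n'-a_1)K_2.$$

(b) The pair $(\Phi_1,a_1)$ is admissible, and its offset is
$$r_1=\frac{s(D+2s-4)}{(D+s-2)(D+2s-2)}\,r.$$

\textbf{Proof} : Let $(A,\varepsilon)$ be as in Definition 4.1, and write $\nu=n-a_1$. Put
$$E=K-\theta\,\big(t+(s-1)u_1\big)K_1,\q\quad E_0=E+(\theta-1)\nu\nu'K_2.$$
Both lie in $S_s\otimes S_s$ and are symmetric. By Lemmas 3.1 and 3.2, the terms in $t^s$ and $t^{s-1}$ cancel, so $E_0$ is a polynomial in $t,n,n'$ of degree at most $s-2$ in $t$. We have to show that $E_0=0$. The number $a_1$ has been chosen so that
\begin{equation}\label{choice}
(n-a)-\theta\,\big(n+(s-1)u_1\big)=(1-\theta)\nu.
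\end{equation}
Hence (\ref{adm}) and (\ref{diag}) give
\begin{equation}\label{E}
E=(1-\theta)\nu K_1\quad\mbox{and}\quad (x_1-x_1')E=0\quad\mbox{in } A\otimes A.
\end{equation}
Let $W=\{q\in S_s:\Phi_1(qp)=0\mbox{ for all }p\in S_{s-2}\}$.

\emph{Step 1 : $E_0\in W\otimes W$.} Fix $z$ and $p\in S_{s-2}$. The reproducing properties of the three kernels give
\begin{eqnarray*}
\Phi_1\big(K(z,\cdot)\,p\big)&=&\Phi\big(K(z,\cdot)\,(n-a)p\big)\;=\;(n(z)-a)\,p(z),\\
\Phi_1\big(K_1(z,\cdot)\,(t(z,\cdot)+(s-1)u_1)\,p\big)&=&(n(z)+(s-1)u_1)\,p(z),\\
\Phi_1\big(K_2(z,\cdot)\,\nu p\big)&=&\Phi_2\big(K_2(z,\cdot)\,p\big)\;=\;p(z).
\end{eqnarray*}
By (\ref{choice}), it follows that $\Phi_1(E_0(z,\cdot)p)=0$. So $E_0\in S_s\otimes W$, and symmetry completes this step.

\emph{Step 2 : The top of a non-zero $q\in W$ is not divisible by $n$.} Suppose that the top is $nf$. Then $f\in S_{s-2}$ is homogeneous. By (\ref{low}) and the non-degeneracy of $G_0$ at level $s-2$, there is a homogeneous $p\in S_{s-2}$ such that $fp$ has weight $2s-4$ and $\Phi_2(fp)\neq0$. All components of $(q-\nu f)p$ have weight less than $2s-2$, so $\Phi_1$ kills it. Thus $\Phi_1(qp)=\Phi_2(fp)\neq0$, a contradiction.

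\emph{Step 3 : The map $P_{s-1}\to A/\nu S_{s-2}$ is injective.} (The target is a quotient of vector spaces.) Suppose that $f\in P_{s-1}$ is non-zero, $p\in S_{s-2}$, and $f=\nu p$ in $A$. The polynomial $q=f-\nu p$ is non-zero, since $f$ does not involve $n$. It belongs to $W$, since it is zero in $A$ and $\varepsilon$ extends $\Phi_1$. If the weight of $\nu p$ exceeded $s-1$, the top of $q$ would be divisible by $n$, contrary to Step 2. So $q$ has weight at most $s-1$, and $q\in S_{s-1}$. This contradicts the injectivity of $S_{s-1}\to A$.

\emph{Step 4 : $E_0=0$.} Suppose not. Choose a basis of $W$ whose tops are linearly independent. By Step 2, these tops remain independent modulo $n$. Expanding $E_0$ in this basis (Step 1), we see that the top of $E_0$ is non-zero modulo $n$ and $n'$. Since $E_0$ is a polynomial in $t,n,n'$, it therefore has weight $2k$ for some $k\leq s-2$, and its top is congruent to
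$$b\,t^k\equiv b\left(-\tfrac12|x-x'|^2\right)^k\pmod{n,n'},\qquad b\neq0.$$

By Step 3, for $0\leq j\leq s-1$ there is a linear functional $\xi_j$ on $A$ which vanishes on $\nu S_{s-2}$, and sends each $f\in P_{s-1}$ to its coefficient of $x_1^j$. If $f\in R$ has weight at most $s-1$, then $f$ is congruent modulo $\nu S_{s-2}$ to the polynomial in $P_{s-1}$ obtained by putting $n=a_1$. So, among the monomials in $x_1,\ldots,x_d,n$ of weight at most $j$, the functional $\xi_j$ kills all except $x_1^j$.

Now apply $\xi_{k+1}\otimes\xi_k$ to
$$(x_1-x_1')E_0=(x_1-x_1')E+(\theta-1)(x_1-x_1')\nu\nu'K_2.$$
The first term on the right is zero by (\ref{E}). The second lies in $R\otimes\nu S_{s-2}+\nu S_{s-2}\otimes R$, so it is killed as well. The left side has weight $2k+1$. Hence the only monomial in it that contributes is $x_1^{k+1}(x_1')^k$, whose coefficient is $2^{-k}\binom{2k+1}{k}b\neq0$. This contradiction proves (a).

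\emph{Step 5 : The new model.} Since $\theta\neq1$, part (a) and (\ref{E}) give
\begin{equation}\label{next}
\nu K_1=\nu\nu'K_2\quad\mbox{in } A\otimes A.
\end{equation}
As an operator on $A$, the left side is multiplication by $\nu$, while the range of the right side lies in $\nu S_{s-2}$. So $\nu A=\nu S_{s-2}$.

Let $A_1$ be the quotient of $A$ by the annihilator of $\nu$, and define $\varepsilon_1$ on $A_1$ by $\varepsilon_1(p)=\varepsilon(\nu p)$. We have just seen that $S_{s-2}\to A_1$ is onto. The functional $\varepsilon_1$ agrees with $\Phi_2$ on $S_{2s-4}$, so this map is also injective, by Lemma 3.1(a). Thus $(A_1,\varepsilon_1)$ is a model of $\Phi_2$. By (\ref{next}) and (\ref{diag}), $K_1=\nu'K_2=\nu K_2$ in $A_1\otimes A_1$. So $(\Phi_1,a_1)$ is admissible. Its offset is $a_1-u_1$, and Lemma 3.2 gives the stated value. $\Box$

\medskip
\textbf{Corollary 4.4}

(a) If $(\Phi,a)$ is admissible of level $2$, then $\alpha_2=1/(D+2)$ and $h=4r^2/(D+2)^2$.

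(b) If there is an admissible pair of level $3$ with non-zero offset, then $d=1$.

\medskip
\textbf{Proof} : In both parts we may assume $u=0$.

(a) Here $a_1=0$ and $u_1=-2r/(D+2)$. Also $K_1=\kappa_1(t-u_1)$ and $K_2=\kappa_2$, where $\kappa=\frac{D+2}{2}\kappa_1$ and $\kappa_1=D\kappa_2$. Divided by $\kappa$, the identity of Theorem 4.3(a) reads
$$t^2-\alpha_2nn'-h=t^2-u_1^2-\frac{nn'}{D+2}.$$
This proves (a).

(b) Here $r=-\frac12(D+4)u_1$, so that $u_1\neq0$ and
$$a_1=-\frac{(D+4)u_1}{2(D+1)},\qquad r_1=-\frac{3(D+2)u_1}{2(D+1)}.$$
The pair $(\Phi_1,a_1)$ is admissible of level $2$. So part (a) gives
\begin{equation}\label{one}
h_1=\frac{9u_1^2}{(D+1)^2}.
\end{equation}
We have $\kappa=\frac{D+4}{3}\kappa_1$ and $\kappa_1=\frac{D+2}{2}\kappa_2$. By Lemma 3.1(c) and Theorem 4.3(a),
\begin{eqnarray*}
K/\kappa&=&(t+2u_1)\left((t-u_1)^2-\frac{(n-u_1)(n'-u_1)}{D+2}-h_1\right)\\
&&{}-\frac{2(D+1)}{(D+2)(D+4)}(n-a_1)(n'-a_1)(t-u_2),
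\end{eqnarray*}
where $u_2$ is the centre of $\Phi_2$. At $n=n'=0$, the coefficient of $t$ on the left is $-h$. Hence
\begin{equation}\label{two}
h-h_1=3u_1^2+\frac{u_1^2}{D+2}+\frac{(D+4)u_1^2}{2(D+1)(D+2)}=\frac{3(2D+3)}{2(D+1)}\,u_1^2.
\end{equation}
From (\ref{one}) and (\ref{two}) we get $h=3(2D^2+5D+9)u_1^2/(2(D+1)^2)$. Substitute these values of $h$ and $h_1$ in the last formula of Lemma 3.2, and cancel $u_1^2$. The result is
$$(D+8)(2D^2+5D+9)=3(D+4)(D^2+2D+7),$$
that is, $(D-3)(D^2-4)=0$. Since $D=d+2\geq3$, we have $d=1$. $\Box$

\medskip
\textbf{Proof of Theorem 1.3} : Let $X$ be a tight $s$-distance set in $\mathbb{R}^d$ with $s\geq3$. Theorem 4.2 gives an admissible pair of level $s$ with positive offset. Apply Theorem 4.3(b) $s-3$ times, translating $y$ before each step to make the centre zero. The offset stays positive, and we arrive at an admissible pair of level $3$. By Corollary 4.4(b), $d=1$. $\Box$

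\medskip
\textbf{Remark.} The surviving root $D=3$ is accounted for by Example 2. For $X=\{0,1,2,3\}$ we have $r=7/3$, and the formulae above give $h=9r^2/28$ and $\alpha_3=3/7$. At $n=n'=a$, the kernel is then a multiple of $(t-u)^3-\frac{49}{12}(t-u)+\mbox{constant}$. This agrees with its roots $t-u=r-\delta_i/2=\frac{11}{6},\frac13,-\frac{13}{6}$.

\medskip
\textbf{Corollary 4.5}

Let $d,s\geq1$. A tight $s$-distance set in $\mathbb{R}^d$ exists if and only if $s=1$, $d=1$ or $(d,s)=(8,2)$. In all other cases, an $s$-distance set in $\mathbb{R}^d$ has at most $\binom{d+s}{s}-1$ points.

\medskip
\textbf{Proof} : In view of Examples 1--3 and Theorem 1.3, it remains to consider a tight $2$-distance set in $\mathbb{R}^d$ with $d\geq2$. A planar $2$-distance set has at most five points \cite{Kelly}, so $d\geq3$. Theorem 1.1 with $s=1$ shows that two squared distances $\delta_1<\delta_2$ occur. Take $\Phi$ as in Theorem 4.2, so that $u=-r$. By Lemma 3.1(c) and Corollary 4.4(a),
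$$F(-2t)=\kappa\left((t+r)^2-\frac{r^2}{D+2}-\frac{4r^2}{(D+2)^2}\right).$$
Hence $\delta_1,\delta_2$ are the numbers $2r\big(1\mp\sqrt{d+8}/(d+4)\big)$, and
$$\left(\frac{\delta_2+\delta_1}{\delta_2-\delta_1}\right)^2=\frac{(d+4)^2}{d+8}=d+\frac{16}{d+8}.$$
Since $\binom{d+2}{2}>2d+3$, Theorem 1.2 shows that this is an integer. So $d=8$. $\Box$

\medskip
Our argument uses tightness in an essential way: if $X$ has fewer points, then the $f_x$ and $S_{s-1}$ no longer span $S_s$, and we do not obtain a multiplication. So it improves Theorem 1.1 by only one point, and does not determine the largest $s$-distance sets.

\medskip
\textbf{Question :} Blokhuis \cite{Blokhuis} proved the same bound for $s$-distance sets in $d$-dimensional hyperbolic space. Can it be attained there with $d\geq2$ and $s\geq3$?

\begin{thebibliography}{99}

\bibitem{Bagchi} B. Bagchi, Parametric restrictions on quasi-symmetric designs, arXiv preprint, February 2021.

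\bibitem{BBLXY} E. Bannai, E. Bannai, C.-Y. Lee, Z. Xiang and W.-H. Yu, On the two-distance embedding in real Euclidean space of coherent configuration of type (2,2;3), arXiv:2211.02331.

\bibitem{BBS} E. Bannai, E. Bannai and D. Stanton, An upper bound for the cardinality of an $s$-distance subset in real Euclidean space II, Combinatorica 3 (1983), 147--152.

\bibitem{BD} E. Bannai and R. M. Damerell, Tight spherical designs I, J. Math. Soc. Japan 31 (1979), 199--207; II, J. London Math. Soc. (2) 21 (1980), 13--30.

\bibitem{Blokhuis} A. Blokhuis, Few-distance sets, CWI Tract 7, Amsterdam, 1984.

\bibitem{CF} R. E. Curto and L. A. Fialkow, Solution of the truncated complex moment problem for flat data, Mem. Amer. Math. Soc. 119 (1996), no. 568.

\bibitem{DGS} P. Delsarte, J.-M. Goethals and J. J. Seidel, Spherical codes and designs, Geom. Dedicata 6 (1977), 363--388.

\bibitem{GKM} H.-J. Ge, J. Koolen and A. Munemasa, A 2-distance set with 277 points in the Euclidean space of dimension 23, arXiv:2504.18110.

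\bibitem{GK} L. Guth and N. H. Katz, On the Erd\H{o}s distinct distances problem in the plane, Ann. of Math. 181 (2015), 155--190.

\bibitem{Karolyi} G. K\'arolyi, An inverse theorem for the restricted set addition in Abelian groups, J. Algebra 290 (2005), 557--593.

\bibitem{Kelly} L. M. Kelly, Solution of Problem E735 (Isosceles $n$-points), Amer. Math. Monthly 54 (1947), 227--229.

\bibitem{LRS} D. G. Larman, C. A. Rogers and J. J. Seidel, On two-distance sets in Euclidean space, Bull. London Math. Soc. 9 (1977), 261--267.

\bibitem{Lisonek} P. Lison\v{e}k, New maximal two-distance sets, J. Combin. Theory Ser. A 77 (1997), 318--338.

\bibitem{PP} F. Petrov and C. Pohoata, A remark on sets with few distances in $\mathbb{R}^d$, Proc. Amer. Math. Soc. 149 (2021), 569--571.

\bibitem{SV} J. Solymosi and V. H. Vu, Near optimal bounds for the Erd\H{o}s distinct distances problem in high dimensions, Combinatorica 28 (2008), 113--125.

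\bibitem{SO} F. Sz\"oll\H{o}si and P. R. J. \"Osterg{\aa}rd, Constructions of maximum few-distance sets in Euclidean spaces, Electron. J. Combin. 27 (2020), P1.23.

\bibitem{Yi} H. Yi, Isosceles sets and two-distance sets in Euclidean space, arXiv:2611.05421.

\end{thebibliography}

\end{document}
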